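# A short proof of existence for stochastic power law fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terasawa and Yoshida proved that the equations of a randomly forced power law fluid on the torus have a weak solution. We give a short, self-contained proof. Its main step is one application of Itô's formula to a logarithm of the mean square velocity increment. This shows directly that the strain rates of the Galerkin approximations converge strongly. The proof uses no second derivatives, no pressure and no truncation of test functions. It also removes the regularity assumptions on the noise and the initial law, and the extra restrictions on the exponent in dimensions $d\ge 9$.

## 1. Introduction

### 1.1 The theorem

Let $d\ge2$, $\nu>0$ and $p>1$. A prime denotes the conjugate exponent. Let $\mathcal V$ be the space of $\mathbb R^d$-valued, divergence-free, mean-zero trigonometric polynomials on $\mathbb T^d=(\mathbb R/\mathbb Z)^d$. Let $V_{q,\alpha}$ be its completion in the norm $\|v\|_{q,\alpha}=\|(1-\Delta)^{\alpha/2}v\|_q$, and put $H=V_{2,0}$ and $V=V_{p,1}$. The strain rate and the stress law are
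$$
e(v)=\tfrac12(\nabla v+\nabla v^{\mathsf T}),\qquad S(A)=2\nu(1+|A|^2)^{(p-2)/2}A .
$$
For $v\in V\cap H$, the drift $b(v)=-(v\cdot\nabla)v+\operatorname{div}S(e(v))$ is defined by
$$
\langle\varphi,b(v)\rangle=\int_{\mathbb T^d}\big(v\otimes v-S(e(v))\big):\nabla\varphi\,dx,\qquad\varphi\in\mathcal V .
$$

Let $\Gamma$ be a nonnegative self-adjoint trace class operator on $H$, and let $\mu_0$ be a probability measure on $H$. As in [TY], a *weak solution* is a process $(X,Y)$ on some probability space with the following properties.

* $Y$ is an $H$-valued Brownian motion with covariance $\Gamma$, and $X_0$ has law $\mu_0$.
* For each $t$, the process $Y_{t+\cdot}-Y_t$ is independent of $\{\langle\varphi,X_s\rangle: s\le t,\ \varphi\in\mathcal V\}$.
* For some $\beta>0$, almost surely,
$$
X\in L^p_{\rm loc}([0,\infty);V)\cap L^\infty_{\rm loc}([0,\infty);H)\cap C([0,\infty);V_{2\wedge p',-\beta}), \tag{1}
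$$
and for all $\varphi\in\mathcal V$ and $t\ge0$,
$$
\langle\varphi,X_t\rangle=\langle\varphi,X_0\rangle+\int_0^t\langle\varphi,b(X_s)\rangle\,ds+\langle\varphi,Y_t\rangle . \tag{2}
$$

**Theorem.** *(a) Suppose that $\int\|v\|_2^2\,\mu_0(dv)<\infty$ and*
$$
p>p_1(d):=\max\Big\{\frac{3d}{d+2},\ 3-\frac4d\Big\}. \tag{3}
$$
*Then there is a weak solution for which (1) holds with $\beta=\max\{1,\,d(\frac2p-\frac12)\}$ and, for all $T>0$,*
$$
E\Big[\sup_{t\le T}\|X_t\|_2^2+\int_0^T\|X_t\|_{p,1}^p\,dt\Big]\le C(1+T). \tag{4}
$$
*The constant $C$ depends only on $d,p,\nu,\operatorname{tr}\Gamma$ and the second moment of $\mu_0$.*

*(b) Suppose that $p\ge1+d/2$. If $(X,Y)$ and $(\tilde X,Y)$ are weak solutions on the same probability space and $X_0=\tilde X_0$ almost surely, then almost surely $X_t=\tilde X_t$ for all $t$.*

### 1.2 Known results

The difficulty in (a) is to pass to the limit in the nonlinear stress, since the energy bound gives only weak convergence of gradients. Three methods are known for solutions in the class (1).

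**Second derivatives.** Terasawa and Yoshida [TY, Theorems 2.1.3 and 2.2.1] proved (b), and proved (a) under these further assumptions:

* $\Gamma$ commutes with $\Delta$, and $\Delta\Gamma$ has trace class;
* $\int\|v\|_{2,1}^2\,\mu_0(dv)<\infty$;
* $p\notin[\frac{18}7,p_3(9)]$ if $d=9$, and $p>p_3(d)$ if $d\ge10$.

Here $p_3(d)=(3d-8+\sqrt{9d^2+64})/(2d)>3-4/d$, so their range of exponents lies within (3). Following Málek, Nečas, Rokyta and Růžička [MNRR], they test with $-\Delta X$ to get a weighted bound on second derivatives. They convert it into a fractional Sobolev bound in four separate cases, quoting several of the interpolation arguments from [MNRR]. Their compactness argument uses fractional Sobolev spaces in time and $L^p$ bounds for Fourier partial sums.

**Truncation.** Breit [Br] proved existence in the larger range $p>(2d+2)/(d+2)$, in bounded domains with multiplicative noise. He adds a damping term and passes to the limit twice. His proof reconstructs and decomposes the pressure and uses the $L^\infty$-truncation as in Wolf [Wo]. Without noise, parabolic Lipschitz truncation reaches $p>2d/(d+2)$ [DRW, BDS].

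**Monotone operators.** These methods [LR, RSZ] need $b(X)\in L^{p'}(0,T;V^*)$. The energy bound gives this only for $p\ge(3d+2)/(d+2)$, which is larger than $p_1(d)$.

### 1.3 What is new

The new ingredient is the increment estimate of Section 3, which gives compactness of the strain rates of the plain Galerkin approximations. We test the equation with $v-Kv$, where $K$ is convolution with a positive even kernel. This test function stays in the Galerkin space and costs no derivatives. The resulting stress term has a sign by monotonicity, and it controls the oscillation of $e(v)$. The convective term is cubic in the velocity increments, and it becomes small once we take a logarithm.

One computation covers all $d$ and $p$ in (3). After it, tightness is needed only for scalar Fourier coefficients. We obtain the full theorem of [TY] without the three further assumptions above. We do not reach Breit's range of exponents.

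Several ideas are borrowed. Identity (12) is the Kármán–Howarth–Monin relation, in the form used by Duchon and Robert [DR]. Measuring compactness by averaged increments is the Kolmogorov–Riesz criterion, used for compressible fluids by Bresch and Jabin [BJ]. Applying a concave function to an energy is an idea from [FGT, MNRR, TY], where that energy is $\|\nabla v\|_2^2$. The energy estimate and the proof of (b) are classical and are included for completeness.

### 1.4 Tools

From probability we use finite-dimensional Itô calculus, the Burkholder–Davis–Gundy inequality, and the theorems of Prokhorov and Skorokhod on Polish spaces. From analysis we use these textbook facts.

* The norms $\|v\|_{p,1}$, $\|\nabla v\|_p$ and $\|e(v)\|_p$ are equivalent on $V$ (Poincaré, Korn). The space $V_{p,\alpha}$ is reflexive, with dual $V_{p',-\alpha}$.
* (Sobolev.) If $\alpha\ge0$ and $\frac1q=\frac1p-\frac\alpha d>0$, then $\|v\|_q\le C\|v\|_{p,\alpha}$ and $\|\nabla v\|_q\le C\|v\|_{p,\alpha+1}$.
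* (Gagliardo–Nirenberg.) If $w$ has mean zero, $1<s\le q<\infty$ and $\theta=d(\frac1s-\frac1q)<1$, then
$$
\|w\|_q\le C\|w\|_s^{1-\theta}\|\nabla w\|_s^\theta . \tag{5}
$$

The map $S$ is smooth, and differentiation gives
$$
S'(A)B:B\ge2\nu\min\{1,p-1\}(1+|A|^2)^{(p-2)/2}|B|^2 .
$$
So $S$ is strictly monotone: $(S(A)-S(B)):(A-B)>0$ for $A\ne B$. If $p\ge2$, this quantity is at least $2\nu|A-B|^2$. Also,
$$
|S(A)|\le C(1+|A|)^{p-1},\qquad S(A):A\ge \max\{0,\ c|A|^p-C\}. \tag{6}
$$

We write $N(v)=1+\|\nabla v\|_p$. In Sections 2–4 we assume the hypotheses of (a). Unless stated otherwise, constants do not depend on the parameters $n$ and $\ell$ introduced below.

## 2. The Galerkin approximations

Let $\mathcal V_n\subset\mathcal V$ consist of the fields with frequencies in $[-n,n]^d$, and let $P_n$ be the orthogonal projection onto $\mathcal V_n$. Let $W$ be a Brownian motion with covariance $\Gamma$, and let $\xi$ be independent of $W$ with law $\mu_0$. Consider the equation in $\mathcal V_n$
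$$
du^n=P_nb(u^n)\,dt+P_n\,dW,\qquad u^n_0=P_n\xi . \tag{7}
$$

**Lemma 1.** *Equation (7) has a unique global strong solution, and $u^n$ satisfies (4) uniformly in $n$.*

*Proof.* The drift is smooth, so there is a unique strong solution $u$ up to an explosion time. Since $\langle v,(v\cdot\nabla)v\rangle=0$, Itô's formula gives
$$
\|u_t\|_2^2+2\int_0^t\langle S(e(u_s)),e(u_s)\rangle\,ds\le\|\xi\|_2^2+t\operatorname{tr}\Gamma+2M_t,\qquad M_t=\int_0^t\langle u_s,dW_s\rangle .
$$
Let $\zeta=T\wedge\inf\{t:\|u_t\|_2\ge R\}$. The Burkholder–Davis–Gundy and Young inequalities give
$$
E\sup_{t\le\zeta}|M_t|\le C(T\operatorname{tr}\Gamma)^{1/2}\,E\sup_{t\le\zeta}\|u_t\|_2\le\tfrac18E\sup_{t\le\zeta}\|u_t\|_2^2+CT\operatorname{tr}\Gamma .
$$
The first term on the right is finite and can be absorbed. With (6) and Korn's inequality, this gives (4) on $[0,\zeta]$, uniformly in $R$. Letting $R\to\infty$ excludes explosion and proves the lemma. ∎

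## 3. The increment estimate

Let $\rho(h)=c_de^{-|h|}$, normalized to be a probability density on $\mathbb R^d$. We choose it because $|\nabla\rho|=\rho$. For $0<\ell\le1$ and a function $f$ on $\mathbb T^d$, set
$$
\delta f(x,h)=f(x+\ell h)-f(x),\qquad Kf(x)=\int f(x+\ell h)\rho(h)\,dh,\qquad L=2(I-K).
$$
Norms and inner products of functions of $(x,h)$ refer to the probability measure $dx\,\rho(h)dh$. Expanding the product, and using Jensen's inequality, we get
$$
\langle\delta f,\delta g\rangle=\langle Lf,g\rangle,\qquad\|f-Kf\|_q\le\|\delta f\|_q\le2\|f\|_q . \tag{8}
$$
For fixed $f\in L^q$ with $1\le q<\infty$, continuity of translations gives $\|\delta f\|_q\to0$ as $\ell\to0$. The operators $K$ and $L$ are scalar Fourier multipliers with real even symbols. They therefore preserve $\mathcal V_n$ and commute with $P_n$ and with derivatives.

For fixed $h$, the function $w=\delta v(\cdot,h)$ has mean zero and satisfies $\|w\|_s\le\ell|h|\,\|\nabla v\|_s$ and $\|\nabla w\|_s\le2\|\nabla v\|_s$. Apply (5) and integrate in $h$. For $s,q,\theta$ as in (5), this gives
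$$
\|\delta v\|_q\le C\ell^{1-\theta}\|\nabla v\|_s . \tag{9}
$$

Put
$$
m=\min\{p,2\},\qquad r=\min\{p,3\},\qquad\varepsilon=\ell^{\,d+2-2d/m},\qquad\kappa=2-\frac{d(3-r)}m .
$$
By (3) we have $r>\frac{3d}{d+2}$ and $m>\frac{2d}{d+2}$. In particular $\varepsilon\to0$ as $\ell\to0$. Moreover $\kappa>0$: for $p\le2$ this says $p>\frac{3d}{d+2}$, for $2\le p\le3$ it says $p>3-\frac4d$, and for $p\ge3$ we have $\kappa=2$.

Define the mean square increment, a weight, and the increment dissipation by
$$
y(v)=\|\delta v\|_2^2,\qquad\chi(v)=\frac1{1+y(v)/\varepsilon},\qquad D(v)=\big\langle\delta[S(e(v))],\delta[e(v)]\big\rangle .
$$
Monotonicity of $S$ gives $D(v)\ge0$.

**Lemma 2.** *For all $v\in\mathcal V$ and $\eta>0$:*

*(i)* $\ y(v)\le C\varepsilon N(v)^2$;

*(ii)* $\ \chi(v)\langle Lv,b(v)\rangle\le-\chi(v)D(v)+C\ell^\kappa N(v)^p$;

*(iii)* $\ \|\delta e(v)\|_1\le\eta N(v)^p+C_\eta\,\chi(v)D(v)$.

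*Proof.* We omit the argument $v$ from $y,\chi,D,N$.

(i) This is the square of (9) with $(s,q)=(m,2)$.

(ii) Write $w=\delta v$. By (8),
$$
\langle Lv,b(v)\rangle=-D-\Pi,\qquad\Pi:=\big\langle w,\delta[(v\cdot\nabla)v]\big\rangle . \tag{10}
$$
Since $\nabla_hw=\ell\,(\nabla v)(x+\ell h)$, we have $\operatorname{div}_hw=0$ and
$$
\delta[(v\cdot\nabla)v]=(v(x)\cdot\nabla_x)w+\ell^{-1}(w\cdot\nabla_h)w . \tag{11}
$$
The scalar product of (11) with $w$ is $\frac12\operatorname{div}_x(v|w|^2)+\frac1{2\ell}\operatorname{div}_h(w|w|^2)$. Integration by parts gives
$$
\Pi=-\frac1{2\ell}\iint|w|^2\,w\cdot\nabla\rho(h)\,dx\,dh . \tag{12}
$$
Now use $|\nabla\rho|=\rho$ and Hölder's inequality:
$$
|\Pi|\le\ell^{-1}\|w\|_3^3\le\ell^{-1}\|w\|_2^{3-r}\|w\|_{2r'}^r .
$$
Let $a=(3-r)/2\in[0,1)$. We may apply (9) with $(s,q)=(r,2r')$ and $\theta=da/r$. Indeed, $r\le2r'$ because $r\le3$, and $\theta<1$ because $r>\frac{3d}{d+2}$. Hence
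$$
|\Pi|\le C\ell^{\,r-1-da}\,y^aN^r=C\ell^\kappa(y/\varepsilon)^aN^r ,
$$
where we used $r-1-da+a(d+2-2d/m)=\kappa$. Since $\chi\cdot(y/\varepsilon)^a\le1$ and $N^r\le N^p$, (ii) follows from (10).

(iii) Consider the set of pairs of matrices with $|A-B|\ge\frac\eta2(1+|A|^p+|B|^p)$. It is compact, because $p>1$, and it does not meet the diagonal. By continuity and strict monotonicity of $S$ on this set, there is $C_\eta$ such that for all $A,B$,
$$
|A-B|\le\tfrac\eta2(1+|A|^p+|B|^p)+C_\eta\,(S(A)-S(B)):(A-B).
$$
Take $A=e(v)(x+\ell h)$ and $B=e(v)(x)$ and integrate. This gives $\|\delta e(v)\|_1\le\eta N^p+C_\eta D$.

If $\eta N^{p-1}\le2$, then (i) gives $\chi\ge c_\eta>0$, and (iii) follows. Otherwise $\|\delta e(v)\|_1\le2N\le\eta N^p$, and (iii) holds again. ∎

Write $[v]_\ell=\|\delta v\|_2+\|\delta e(v)\|_1$. This is a seminorm.

**Proposition 3.** *For every $T>0$,*
$$
\lim_{\ell\to0}\ \sup_n\ E\int_0^T[u^n_t]_\ell\,dt=0 .
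$$

*Proof.* Write $u=u^n$. Since $y(u)=\langle Lu,u\rangle$ and $Lu\in\mathcal V_n$, Itô's formula gives
$$
dy(u_t)=\big(2\langle Lu_t,b(u_t)\rangle+\sigma\big)\,dt+2\langle Lu_t,dW_t\rangle,\qquad\sigma=\operatorname{tr}(LP_n\Gamma P_n)=E\,y(P_nW_1).
$$
As $P_n$ commutes with translations, we have $\sigma\le E\,y(W_1)$ and $y(u_0)\le y(\xi)$.

Now compose with $f(y)=\varepsilon\log(1+y/\varepsilon)$. This function satisfies
$$
0\le f(y)\le y,\qquad f'(y(v))=\chi(v)\le1,\qquad f''\le0 .
$$
The second-order Itô term is thus nonpositive. The stochastic integral has mean zero, by Lemma 1 and the boundedness of $L$ on $H$. Hence
$$
0\le Ef(y(u_T))\le E\,y(\xi)+T\,E\,y(W_1)+2E\int_0^T\chi(u_t)\langle Lu_t,b(u_t)\rangle\,dt .
$$
By Lemma 2(ii) and Lemma 1,
$$
2E\int_0^T\chi(u_t)D(u_t)\,dt\le E\|\delta\xi\|_2^2+T\,E\|\delta W_1\|_2^2+C(1+T)\ell^\kappa .
$$
The right side does not depend on $n$. It tends to $0$ as $\ell\to0$, by dominated convergence and $\kappa>0$. Parts (i) and (iii) of Lemma 2, together with Lemma 1, now give
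$$
\limsup_{\ell\to0}\ \sup_n\ E\int_0^T[u^n_t]_\ell\,dt\le C(1+T)\,\eta
$$
for every $\eta>0$. ∎

## 4. Proof of existence

**Step 1: convergence of the Fourier coefficients.** Fix $\varphi\in\mathcal V$. For large $n$ we have $\varphi\in\mathcal V_n$, so $(u^n,W)$ satisfies (2) for this $\varphi$, with $\langle\varphi,u_0^n\rangle=\langle\varphi,\xi\rangle$. By (6),
$$
|\langle\varphi,b(v)\rangle|\le C_\varphi\big(\|v\|_2^2+N(v)^{p-1}\big).
$$
By Lemma 1, the $L^{p'}(0,T)$ norm of $\langle\varphi,b(u^n)\rangle$ has bounded expectation. By Hölder's inequality, so does the $C^{1/p}[0,T]$ norm of its time integral. The Arzelà–Ascoli theorem shows that the real processes $\langle\varphi,u^n\rangle$ are tight in $C[0,\infty)$.

Identify a field with its sequence of coefficients in a real Fourier basis of $\mathcal V$. Tightness of each coordinate implies tightness in a countable product. So the pairs $(u^n,W)$ are tight in the Polish space $C[0,\infty)^{\mathbb N}\times C([0,\infty);H)$. By the theorems of Prokhorov and Skorokhod, along a subsequence there are copies of these pairs, written $(u^n,W^n)$, that converge almost surely to a limit $(X,Y)$. Equation (7), the bound (4) and Proposition 3 depend only on laws, so they hold for the copies.

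The process $Y$ has the law of $W$. Since $P_n\xi\to\xi$, the law of $X_0$ is $\mu_0$. For each $t$, the process $W^n_{t+\cdot}-W^n_t$ is independent of $(u^n_s,W^n_s)_{s\le t}$, and independence is preserved under almost sure limits.

Extend the norms of $H$ and $V$ by $+\infty$ to all of $\mathbb R^{\mathbb N}$. They are lower semicontinuous there, because their closed balls are weakly compact. Fatou's lemma therefore gives (4) for $X$, and with it the first two inclusions in (1).

**Step 2: strong convergence.** We claim that $z^n=u^n-X$ satisfies
$$
E\int_0^T\big(\|z^n_t\|_2+\|e(z^n_t)\|_1\big)\,dt\longrightarrow0 . \tag{13}
$$
Since $\nabla\rho\in L^1$, the Riemann–Lebesgue lemma shows that for fixed $\ell$ the symbol of $K$ at frequency $k$ is $o(1/|k|)$. Splitting into low and high frequencies, we get
$$
\|Kz\|_2+\|\nabla Kz\|_2\le C_\ell\|P_jz\|_2+\gamma_{\ell,j}\|z\|_2\quad(z\in H),\qquad\lim_{j\to\infty}\gamma_{\ell,j}=0 .
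$$
Write $z^n=(z^n-Kz^n)+Kz^n$ and use (8). This gives
$$
\|z^n\|_2+\|e(z^n)\|_1\le[u^n]_\ell+[X]_\ell+\gamma_{\ell,j}\|z^n\|_2+C_\ell\|P_jz^n\|_2 .
$$
Apply $E\int_0^T dt$ and take three limits in turn.

1. Let $n\to\infty$. The last term disappears, because it tends to $0$ almost everywhere by Step 1 and is bounded in $L^2(\Omega\times(0,T))$ by (4).
2. Let $j\to\infty$. The third term disappears, by (4).
3. Let $\ell\to0$. The first term disappears by Proposition 3, and the second by dominated convergence.

This proves (13).

**Step 3: the equation.** By (13) and continuity of $S$, we have $S(e(u^n))\to S(e(X))$ in measure on $\Omega\times(0,T)\times\mathbb T^d$. This sequence is bounded in $L^{p'}$ by (4) and (6), so it converges in $L^1$. Also, by (4) and (13),
$$
\int_0^T\|u^n_t\otimes u^n_t-X_t\otimes X_t\|_1\,dt\le\sup_{t\le T}\big(\|u_t^n\|_2+\|X_t\|_2\big)\int_0^T\|z^n_t\|_2\,dt\longrightarrow0
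$$
in probability. So we can pass to the limit in (2) for each basis element $\varphi$ and each rational $t$. By linearity and continuity in $t$, almost surely $(X,Y)$ satisfies (2) for all $\varphi\in\mathcal V$ and all $t\ge0$.

**Step 4: continuity of paths.** Both $H$ and $V_{p',-\beta}$ embed in $V_{2\wedge p',-\beta}$. By (2), it suffices to show that $b(X)\in L^1(0,T;V_{p',-\beta})$ almost surely. For the stress term,
$$
|\langle S(e(v)),\nabla\varphi\rangle|\le CN(v)^{p-1}\|\varphi\|_{p,\beta}.
$$
For the convective term we follow the two cases in the definition of $\beta$.

If $\beta=1$, then $p\ge\frac{4d}{d+2}\ge2$. By (5) with $(s,q)=(r,2r')$ and Poincaré's inequality, $\|v\|_{2p'}\le\|v\|_{2r'}\le CN(v)$. Hence
$$
|\langle v\otimes v,\nabla\varphi\rangle|\le\|v\|_{2p'}^2\|\nabla\varphi\|_p\le CN(v)^p\|\varphi\|_{p,1}.
$$

If $\beta>1$, then $p<\frac{4d}{d+2}\le d$. Put $\frac1{p^*}=\frac1p-\frac1d$ and $\frac1q=\frac12-\frac1{p^*}=\frac1p-\frac{\beta-1}d$. The latter is positive because $p>\frac{2d}{d+2}$. By the Hölder and Sobolev inequalities,
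$$
|\langle v\otimes v,\nabla\varphi\rangle|\le\|v\|_2\|v\|_{p^*}\|\nabla\varphi\|_q\le C\|v\|_2N(v)\|\varphi\|_{p,\beta}.
$$

For $v=X_t$, each of these bounds is almost surely integrable on $(0,T)$, by (4). This proves part (a). ∎

**Remark.** It is noted in [TY] that for $p=2$ existence holds in every dimension. The proof above gives this too. In that case $\langle S(e(v)),\nabla\varphi\rangle=-\nu\langle v,\Delta\varphi\rangle$, so only the term $\|z^n\|_2$ in (13) is needed. For that term, Lemma 2(i) and Lemma 1 replace Proposition 3.

## 5. Proof of uniqueness

This is the classical argument, as in [MNRR] and [TY]. Let $p\ge1+d/2$, so that $p\ge2$, and work with a fixed sample point. By (5) with $(s,q)=(2,2p')$,
$$
\|v\otimes v\|_{p'}=\|v\|_{2p'}^2\le C\|v\|_2^{2-d/p}\|\nabla v\|_2^{d/p}. \tag{14}
$$
Since $p'd/p=d/(p-1)\le2\le p$, it follows from (1), (6) and (14) that $b(X)$ and $b(\tilde X)$ lie in $L^{p'}(0,T;V^*)$. Thus $Z=X-\tilde X$ satisfies $Z\in L^p(0,T;V)$, $\partial_tZ\in L^{p'}(0,T;V^*)$ and $Z_0=0$.

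For such a function, the standard chain rule [Sh, Proposition III.1.2] says that $\|Z\|_2^2$ is absolutely continuous, with derivative $2\langle Z,\partial_tZ\rangle$. We have $\langle Z,(\tilde X\cdot\nabla)Z\rangle=0$ and $2\|e(Z)\|_2^2=\|\nabla Z\|_2^2$. Monotonicity of $S$, (14) and Young's inequality then give
$$
\begin{aligned}
\frac12\frac d{dt}\|Z\|_2^2&=-\big\langle S(e(X))-S(e(\tilde X)),e(Z)\big\rangle-\langle Z,(Z\cdot\nabla)X\rangle\\
&\le-\nu\|\nabla Z\|_2^2+C\|\nabla X\|_p\|Z\|_2^{2-d/p}\|\nabla Z\|_2^{d/p}\\
&\le C\|\nabla X\|_p^{2p/(2p-d)}\|Z\|_2^2 .
\end{aligned}
$$
Since $2p/(2p-d)\le p$, the coefficient of $\|Z\|_2^2$ is integrable on $(0,T)$. Gronwall's lemma and the continuity in (1) give $Z_t=0$ for all $t$. This proves part (b). ∎
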